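\documentclass[notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\newtheorem{theorem*}{Theorem}
\newtheorem{corollary*}[theorem*]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}

\title{Finite Singular Orbit Modules via the Null Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rizzoli's classification of the simple and the maximal semisimple irreducible subgroups of $SO(V)$ with finitely many orbits on singular $1$-spaces, generic stabilizers included. For simple groups it is enough to find one dense orbit and to know that the null cone has finitely many orbits. The latter follows from the finiteness of nilpotent orbits in Lie algebras. In particular the spin module for $B_6$ in characteristic $2$ is handled by a $\mathbb{Z}/3$-grading of $E_8$, without any classification of spinors.
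\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$. A basic question about two closed subgroups of a simple algebraic group over $k$ is whether they have only finitely many double cosets; see \cite{Seitz} for a survey. When the ambient group is classical and one subgroup is a maximal parabolic, this is a question about orbits on subspaces of the natural module $V$.

For $SL(V)$ and irreducible subgroups it was answered by Guralnick, Liebeck, Macpherson and Seitz \cite{GLMS}. They call $V$ a \textit{finite orbit module} for $H$ if $H$ has finitely many orbits on the $1$-spaces of $V$. Rizzoli \cite{Riz} treated subgroups of $SO(V)$ acting on singular $1$-spaces, and calls $V$ a \textit{finite singular orbit module} if the number of these orbits is finite. Subspaces of higher dimension are studied in the sequels \cite{Riz2,Riz3}.

The proof in \cite{Riz} works out the orbits of each candidate separately. It involves point counts over finite fields, a table of orbits of $F_4(q)$, and matrix computations in several Lie algebras. Its longest part carries the classifications of spinors in dimensions $14$ and $13$ \cite{Popov,GV} over to characteristic $2$. The purpose of this paper is to prove the same results without these computations.

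We write $Q$ for the quadratic form on $V$, $(\cdot,\cdot)$ for its polarization, and $\Sing(V)$ for the variety of singular $1$-spaces. For $\dim V\geq 3$ this variety is irreducible of dimension $\dim V-2$. The \textit{generic stabilizer} is the stabilizer of a point in the dense orbit on $\Sing(V)$. All subgroups and stabilizers are taken reduced. Given a reductive group $H$, we fix a maximal torus $T$, with roots $\Phi$, root subgroups $U_\alpha$, Weyl group $W$, and weight spaces $V_\mu$. Irreducible modules are named by their highest weights, in Bourbaki's numbering. The symbols $T_i$ and $U_i$ stand for a torus and a connected unipotent group of dimension $i$. A \textit{twist} of a module is obtained by composing with field or graph automorphisms or exceptional isogenies. Twisting does not change the image of the group in $GL(V)$.

The results are as follows. They are Theorem 1, Corollary 2 and Theorem 3 of \cite{Riz}, with the converse statements made explicit.

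\begin{theorem*}\label{main}
Let $H\leq SO(V)$ be a closed connected simple subgroup which is irreducible on $V$. Then $H$ has finitely many orbits on $\Sing(V)$ if and only if $V$ is a finite orbit module or, up to twists, $(H,V)$ appears in Table~\ref{tab:main}. The generic stabilizers are those shown in the table.
\end{theorem*}

\begin{table}[h]
\centering
\begin{tabular}{||c c c c c c||}
\hline
$H$ & $V$ & $\dim V$ & $p$ & Generic stabilizer & Reference\\
\hline\hline
$A_1$ & $4\lambda_1$ & $5$ & $\neq 2,3$ & $Alt_4$ & \ref{quartics}\\
$A_2$ & $\lambda_1+\lambda_2$ & $8$ & $\neq 3$ & $T_2.3$ & \ref{rootcases}\\
$A_3$ & $\lambda_1+\lambda_3$ & $14$ & $2$ & $T_3.Alt_4$ & \ref{rootcases}\\
\hline
$B_2$ & $2\lambda_2$ & $10$ & $\neq 2$ & $T_2.4$ & \ref{rootcases}\\
$B_6$ & $\lambda_6$ & $64$ & $2$ & $(U_5A_1\times U_5A_1).2$ & \ref{spin}\\
\hline
$C_3$ & $\lambda_2$ & $14$ & $\neq 3$ & $A_1^3.3$ & \ref{rootcases}\\
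$C_4$ & $\lambda_2$ & $26$ & $2$ & $A_1^4.Alt_4$ & \ref{rootcases}\\
\hline
$D_4$ & $\lambda_2$ & $26$ & $2$ & $T_4.(2^3.Alt_4)$ & \ref{rootcases}\\
\hline
$G_2$ & $\lambda_2$ & $14$ & $\neq 3$ & $T_2.6$ & \ref{rootcases}\\
$F_4$ & $\lambda_4$ (or $\lambda_1$ if $p=2$) & $26$ & $\neq 3$ & $D_4.3$ & \ref{rootcases}\\
\hline
\end{tabular}
\caption{The examples with $H$ simple}
\label{tab:main}
\end{table}

\begin{corollary*}\label{cor}
For $H$ as in Theorem~\ref{main}, the number of orbits on $\Sing(V)$ is finite as soon as one of them is dense.
\end{corollary*}

\begin{theorem*}\label{main2}
Let $H$ be a maximal closed connected subgroup of $SO(V)$ which is irreducible and semisimple, but not simple. Then $H$ has finitely many orbits on $\Sing(V)$ if and only if $V$ is a finite orbit module or $H=Sp_4\otimes Sp_{2n}$ with $n\geq 2$. In the second case the generic stabilizer, modulo scalars, is $(A_1A_1C_{n-2}).2$ if $p\neq 2$ and $U_3A_1C_{n-2}$ if $p=2$.
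\end{theorem*}

The finite parts of the stabilizers for $A_2$, $G_2$, $C_3$ and $C_4$ in Table~\ref{tab:main} correct those printed in \cite{Riz}, and agree with \cite[Table 1]{Riz3}. For $B_6$ we confirm the connected group given in \cite{Riz} and find the component group. (The arXiv version of \cite{Riz3} lists a different group of the same dimension for this case.)

The proof of Theorem~\ref{main} rests on two observations. First, if there is a dense orbit on $\Sing(V)$, then the null cone is cut out of the quadric by a single invariant. This bounds the zero weight space, and it reduces finiteness on $\Sing(V)$ to finiteness on the null cone. Second, for the modules in question, null vectors lift to nilpotent elements of a graded Lie algebra. What remains is to exhibit one dense orbit, and one calculation does this for eight of the ten rows of Table~\ref{tab:main}.

Both observations adapt known ideas. That the null cone controls the other fibres of the quotient map is classical in characteristic $0$; see \cite{BK,Kac,PV}. Finiteness of nilpotent orbits in graded Lie algebras is due to Vinberg \cite{Vinberg} in characteristic $0$, and is treated by Levy \cite{Levy} in good characteristic. We obtain it in bad characteristic as well from a fixed point argument of Richardson \cite{Rich}. The use of the zero weight space goes back to \cite{GLMS}. The study of $B_6$ through $D_7$ follows \cite{GV,Riz}, and over $\mathbb{C}$ the finiteness of its null cone is known from \cite{GV,Kac}.

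As in \cite{Riz}, we quote the tables of \cite{Lubeck} and \cite{GLMS} and the subgroup structure theorem of \cite{LS98}. The one other substantial input is that a reductive group has finitely many nilpotent orbits (Theorem~\ref{nilpotent}). This is used in \cite{Riz} for groups of small rank, whereas we also apply it to $F_4$, $E_6$ and $E_8$. We need only its statement, and no information about individual orbits. No result of \cite{Riz,Riz2,Riz3} is assumed.

Section~\ref{prelim} proves the two observations and Section~\ref{candidates} reduces to Table~\ref{tab:main}. The groups $A_1$ and $B_6$ are the subject of Sections~\ref{a1} and~\ref{b6}. The remaining rows are treated together in Section~\ref{conclusion}, and Theorem~\ref{main2} is proved in Section~\ref{tensor}.

\section{Preliminaries}\label{prelim}

In this section we prove the two general results on which the paper depends. Let $V$ be a module for a connected reductive group $H$. The \textit{null cone} $\Null(V)$ is the common zero set of the homogeneous $H$-invariant polynomials of positive degree. In every characteristic the following are equivalent \cite{MFK}:
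\begin{itemize}
\item $v\in\Null(V)$;
\item $0\in\overline{Hv}$;
\item for some cocharacter of $H$, the vector $v$ is a sum of vectors of positive weight.
\end{itemize}
The null cone of $\mathrm{Lie}(H)$ is its set of nilpotent elements. We also recall that a non-trivial irreducible module has at most one invariant quadratic form up to scalars.

\begin{proposition}\label{reduction}
Let $H\leq SO(V)$ be connected reductive, with $\dim V\geq 3$, and assume that $H$ has a dense orbit on $\Sing(V)$.
\begin{enumerate}[label=(\roman*)]
\item Every subspace of $V$ that meets $\Null(V)$ only in $0$ has dimension at most $2$. In particular $\dim V_0\leq 2$.
\item If $H$ has finitely many orbits on $\Null(V)$, then it has finitely many orbits on $\Sing(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be the cone $Q=0$, which contains $\Null(V)$, and choose $v$ with $k^*Hv$ dense in $C$. We claim that
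\begin{equation}\label{cut}
\Null(V)=\{z\in C: f(z)=0\}
\end{equation}
for some homogeneous invariant $f$. If $v\in\Null(V)$, take $f=0$. Otherwise take $f$ of degree $d>0$ with $f(v)=1$. For any homogeneous invariant $h$ of degree $e>0$, the polynomial $h^d-h(v)^df^e$ vanishes on $k^*Hv$, and hence on $C$. So $h$ vanishes wherever $Q$ and $f$ do, which gives \eqref{cut}.

(i) Two forms of positive degree have a common non-zero root on any space of dimension at least $3$, so the first assertion follows from \eqref{cut}. Now let $0\neq u\in V_0$, and let $B=UT$ be a Borel subgroup with unipotent radical $U$. The set $Bu=Uu$ is closed, being an orbit of a unipotent group on an affine variety. Since $H/B$ is complete, $Hu$ is closed too, and so $u\notin\Null(V)$.

(ii) We show by induction on $\dim Z$ that $k^*\times H$ has finitely many orbits on each irreducible closed $H$-stable cone $Z\subseteq C$. This is clear if $Z\subseteq\Null(V)$. Otherwise $Z\cap\Null(V)$ has dimension $\dim Z-1$ by \eqref{cut}. It is a finite union of $H$-orbits, so one of them has this dimension. By semicontinuity of orbit dimension there is $z\in Z$ with $f(z)\neq 0$ and $\dim Hz\geq\dim Z-1$. As $f$ is constant on $Hz$ but not on $k^*Hz$, the orbit $k^*Hz$ has dimension $\dim Z$, and is therefore open in $Z$. Induction applies to the irreducible components of its complement.
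\end{proof}

The next theorem is quoted from \cite[\S 2.8]{Jantzen}. In bad characteristic it was proved type by type, the last cases with computer assistance in \cite{HS}; see also the monograph \cite{LS12}.

\begin{theorem}\label{nilpotent}
A connected reductive group over an algebraically closed field has finitely many orbits on the nilpotent elements of its Lie algebra.
\end{theorem}

\begin{proposition}\label{graded}
Let $G$ be connected reductive and let $\theta$ be an automorphism of $G$ of finite order not divisible by $p$. Let $G_0$ be the reductive group $(G^\theta)^\circ$, and let $\g'$ be an eigenspace of $d\theta$ on $\g=\mathrm{Lie}(G)$.
\begin{enumerate}[label=(\roman*)]
\item The nilpotent elements of $\g$ lying in $\g'$ form finitely many $G_0$-orbits.
\item If $V$ is a $G_0$-composition factor of $\g'$, then $G_0$ has finitely many orbits on $\Null(V)$.
\end{enumerate}
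\end{proposition}

\begin{proof}
(i) By Theorem~\ref{nilpotent} it suffices to show that $Gx\cap\g'$ is a finite union of $G_0$-orbits for each $x\in\g'$. Let $\zeta$ be the eigenvalue on $\g'$ and put $\sigma=\zeta^{-1}d\theta$. Then $\g'$ is the fixed space of $\sigma$, and $\sigma(gx)=\theta(g)x$ for $g\in G$. Hence $\theta$ preserves $G_x$, and the bijection $G/G_x\to Gx$ carries $Y=(G/G_x)^\theta$ onto $Gx\cap\g'$. We work in $Y$, so it does not matter whether this bijection is separable.

For $y\in Y$, the map $G\to G/G_x$, $g\mapsto gy$, commutes with $\theta$ and has surjective differential. Since $\theta$ acts semisimply on the tangent spaces, the differential maps $\g^\theta$ onto $T_y(G/G_x)^\theta$, which contains $T_yY$. Also $\g^\theta=\mathrm{Lie}(G_0)$ by \cite[9.1]{Borel}. Thus $\dim G_0y\geq\dim T_yY$. So every $G_0$-orbit in $Y$ is dense in an irreducible component of $Y$, and there are only finitely many orbits.

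(ii) Write $V$ as a quotient of a submodule $A\subseteq\g'$. A null vector of $V$ has positive weights for some cocharacter of $G_0$. It lifts to a vector of $A$ with positive weights, and this lift is nilpotent. Now apply (i).
\end{proof}

\section{The list of candidates}\label{candidates}

In this section we prove the following.

\begin{proposition}\label{list}
Let $H\leq SO(V)$ be simple and irreducible, with a dense orbit on $\Sing(V)$. Then $V$ is a finite orbit module or, up to twists, $(H,V)$ is in Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
The module $V$ is self-dual, and $\dim V\leq\dim H+2$. By Steinberg's tensor product theorem and \cite[Theorems 4.4, 5.1]{Lubeck}, such a module is, up to twists, one of the following:
\begin{enumerate}[label=(\alph*)]
\item the natural module of a symplectic or orthogonal group, $(A_1,3\lambda_1)$, $(A_1,\lambda_1+p^i\lambda_1)$, $(A_5,\lambda_3)$, $(B_n,\lambda_n)$ with $n\leq 5$, $(C_3,\lambda_3)$, $(D_6,\lambda_6)$ or $(E_7,\lambda_7)$;
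\item $(A_1,4\lambda_1)$ with $p\neq 2,3$, $(B_6,\lambda_6)$, or $(B_2,\lambda_1+\lambda_2)$ with $p=5$;
\item a module whose highest weight is a root, as in Table~\ref{tab:roots}.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{||c c||c c||}
\hline
\multicolumn{2}{||c||}{Highest root} & \multicolumn{2}{c||}{Highest short root}\\
$H$ & $\dim V_0$ & $H$ & $\dim V_0$\\
\hline\hline
$A_n$ & $n-\delta_{n+1}$ & $B_n$, $p\neq 2$ & $1$\\
$B_n,C_n$, $p\neq 2$ & $n$ & $C_n$ & $n-1-\delta_n$\\
$D_n$, $n\geq 4$ & $n-\delta_2\gcd(2,n)$ & $G_2$ & $1-\delta_2$\\
$G_2$, $p\neq 3$ & $2$ & $F_4$ & $2-\delta_3$\\
$F_4$, $p\neq 2$ & $4$ & & \\
$E_6,\ E_7,\ E_8$ & $6-\delta_3,\ 7-\delta_2,\ 8$ & & \\
\hline
\end{tabular}
\caption{Zero weight spaces; $\delta_a=1$ if $p\mid a$, and $\delta_a=0$ otherwise}
\label{tab:roots}
\end{table}

The modules in (a) are finite orbit modules by \cite[Theorem 1]{GLMS}. For $p\neq 2$, a self-dual irreducible module of highest weight $\lambda$ is orthogonal exactly when $\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$ is even \cite[\S 6.3]{Lubeck}. For the last two modules in (b) this sum is $21$ and $7$. So (b) contributes only the rows $A_1$ and $B_6$ of Table~\ref{tab:main}.

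In case (c) we have $\dim V_0\leq 2$ by Proposition~\ref{reduction}(i). If $\dim V_0\leq 1$, then up to twists $V$ is a natural module, or $(G_2,\lambda_1)$, or $p=3$ and $V$ is one of $(A_2,\lambda_1+\lambda_2)$, $(C_3,\lambda_2)$, $(F_4,\lambda_4)$. These are again finite orbit modules by \cite[Theorem 1]{GLMS}. The cases with $\dim V_0=2$ are exactly the other eight rows of Table~\ref{tab:main}.
\end{proof}

All the modules in Table~\ref{tab:main} are indeed orthogonal, by the parity rule if $p\neq 2$ and by \cite{Korhonen} if $p=2$.

\section{The $5$-dimensional module for $A_1$}\label{a1}

This case is the classical geometry of four points on a line.

\begin{proposition}\label{quartics}
If $p\neq 2,3$ and $V$ has highest weight $4\lambda_1$, then $PGL_2$ has three orbits on $\Sing(V)$, and the generic stabilizer is $Alt_4$.
\end{proposition}

\begin{proof}
Here $V$ is the space of quartics $ax^4+4bx^3y+6cx^2y^2+4dxy^3+ey^4$, and $Q=ae-4bd+3c^2$. A quartic with a repeated factor can be moved so that $a=b=0$. It is then singular if and only if $c=0$, which gives the orbits of $\langle y^4\rangle$ and $\langle xy^3\rangle$.

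Any other $1$-space can be moved to that of $xy(x-y)(x-ty)$, where $t$ is a cross-ratio of the four roots. On this quartic $Q=(t^2-t+1)/12$. The two zeros of $t^2-t+1$ are distinct and mutually inverse, so they are cross-ratios of the same four points in different orders. Hence there is one more orbit. Its stabilizer is the group of permutations of the four points that preserve the cross-ratio. This has index $2$ in $Sym_4$, so it is $Alt_4$.
\end{proof}

\section{The spin module for $B_6$}\label{b6}

Throughout this section $p=2$. Our aim is the following.

\begin{proposition}\label{spin}
The group $H=B_6$ has finitely many orbits on the singular $1$-spaces of its spin module $V$. The generic stabilizer is $(U_5A_1\times U_5A_1).2$.
\end{proposition}

Let $(M,q)$ be a $14$-dimensional quadratic space with hyperbolic basis $e_1,\dots,e_7,f_1,\dots,f_7$, and let $D=Spin(M)$. Put $w=e_7+f_7$, so that $q(w)=1$. Then $H=D_w$, and $V$ is the restriction to $H$ of a half-spin module for $D$. Note that an element of $D$ stabilizing $\langle w\rangle$ fixes $w$, because $p=2$.

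\subsection{The null cone}

\begin{lemma}\label{spinnull}
The group $H$ has finitely many orbits on $\Null(V)$.
\end{lemma}

\begin{proof}
Let $G=E_8$, and let $\omega$ be the cocharacter with $\langle\alpha_1,\omega\rangle=1$ and $\langle\alpha_i,\omega\rangle=0$ for $i>1$. It gives a grading $\g=\bigoplus_{j=-2}^{2}\g(j)$. The centralizer of $\omega$ is the Levi subgroup $L=D\,\omega(k^*)$, and as $D$-modules $\g(1)\cong V$ and $\g(-2)\cong M$; see \cite{ABS}. Let $\zeta\in k$ be a primitive cube root of unity and let $\theta$ be conjugation by $\omega(\zeta)$. Then $(G^\theta)^\circ=L$, and the $\zeta$-eigenspace of $d\theta$ is
\[
\g'=\g(1)\oplus\g(-2)=V\oplus M .
\]

Let $x\in\Null(V)$, and choose a cocharacter $\mu$ of $H$ for which $x$ has positive weights. Since $\mu$ fixes $w$, the element $x+w\in\g'$ has positive weights for $2\mu-\omega$. It is therefore nilpotent.

Suppose that an element $d\,\omega(t)$ of $L$, with $d\in D$, maps $x+w$ to $x'+w$, where $x'\in V$. Then $dw=t^2w$, which forces $t=1$ and $d\in H$. Thus $x\mapsto x+w$ sends distinct $H$-orbits in $\Null(V)$ into distinct $L$-orbits of nilpotent elements in $\g'$. As $\theta$ has order $3$, Proposition~\ref{graded}(i) completes the proof.
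\end{proof}

\subsection{The dense orbit}

We use the usual model of $V$. It has a basis of exterior monomials $e_I$, indexed by the subsets $I\subseteq\{1,\dots,7\}$ of even size. In the Clifford algebra, $e_i$ acts by exterior multiplication and $f_i$ by contraction. There are no signs, since $p=2$. The root elements of $D$ are the $1+tab$, where $a,b$ are basis vectors of $M$ with different indices. Those of $H$ are the $1+tab$ and $1+taw$ in which the indices of $a$ and $b$ are at most $6$.

Deleting the index $7$ identifies $V$ with $\Lambda\langle e_1,\dots,e_6\rangle$, and $aw$ then acts as $a$. Under this identification
\[
Q\Big(\sum c_Ie_I\Big)=\sum c_Ic_{I'},
\]
the sum being over the $32$ pairs $\{I,I'\}$ of complementary subsets of $\{1,\dots,6\}$. Indeed, for $\sigma=a$ or $ab$ and $x\in V$, we have $Q(\sigma x)=0$, and the terms of $(x,\sigma x)$ cancel in pairs. So this form is invariant under $H$.

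The group $H$ maps bijectively onto $Sp(\overline M)$, where $\overline M=w^\perp/\langle w\rangle$. Write $\overline M=\overline M_1\perp\overline M_2$, using the indices $1,2,3$ for the first summand and $4,5,6$ for the second. The stabilizer in $H$ of this decomposition is $(B_3\times B_3)\langle\tau\rangle$, where $\tau\in SL_6\leq H$ exchanges the indices $i$ and $i+3$ for $i\leq 3$. Moreover
\[
V=\Lambda\langle e_1,e_2,e_3\rangle\otimes\Lambda\langle e_4,e_5,e_6\rangle
\]
is the tensor product of the spin modules of the two factors $B_3$.

We need two standard facts about $G_2$ in characteristic $2$ (see \cite{LSS}). It is the stabilizer in $B_3$ of a non-singular $1$-space of the spin module. It is also transitive on the non-zero vectors of the $6$-dimensional symplectic module, with stabilizer $U_5A_1$. Consider
\[
x_0=e_\emptyset+e_{1237}+e_{4567}+e_{123456},
\]
which corresponds to $(1+e_1e_2e_3)\otimes(1+e_4e_5e_6)$. Both tensor factors are non-singular, so the stabilizer of $\langle x_0\rangle$ in $B_3\times B_3$ is $K=G_2\times G_2$. Clearly $\tau$ fixes $x_0$. The next lemma is known (see \cite{Popov} for characteristic $0$ and \cite{GG} for characteristic $2$), but it has a short direct proof.

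\begin{lemma}\label{g2g2}
The stabilizer of $\langle x_0\rangle$ in $D$ is $K\langle\tau\rangle$.
\end{lemma}

\begin{proof}
Let $E$ be the tangent space at $x_0$ to the orbit $k^*Dx_0$. The four monomials $e_J$ of $x_0$ have affinely independent weights. So the orbit of $x_0$ under the scalars and the maximal torus of $D$ is dense in their span, and they lie in $E$.

Now take $i,j$ in different parts of the partition $123\,|\,456\,|\,7$. The four sets $J$ meet $\{i,j\}$ in four different subsets. Hence, for each $J$, one of $e_ie_j$, $e_if_j$, $f_ie_j$, $f_if_j$ maps $x_0$ to the single monomial $e_{J\triangle\{i,j\}}$, and this monomial lies in $E$. The pair $\{i,j\}$ can be recovered from the way in which $J\triangle\{i,j\}$ splits the two triples. So the $15$ pairs give $60$ further distinct monomials, and $E=V$. It follows that $\dim D_{\langle x_0\rangle}=91-63=28$, whence $K$ is the identity component of $D_{\langle x_0\rangle}$.

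The subgroup $SL_3\times SL_3$ of $K$ has fixed space $\langle e_7,f_7\rangle$ on $M$. The group $K$ cannot fix all of this plane: it would then preserve the quadratic form on $\langle e_7,f_7\rangle^\perp\cong\overline M$, contrary to the transitivity of $G_2$. Thus $M^K=\langle w\rangle$. Since $D_{\langle x_0\rangle}$ normalizes $K$, it lies in $H$, and it permutes the two irreducible $K$-submodules $\overline M_1,\overline M_2$ of $\overline M$. So it lies in $(B_3\times B_3)\langle\tau\rangle$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spin}]
The element $g=(1+e_1f_7)(1+e_4f_7)$ of $D$ is an involution, and $gw=w+e_1+e_4$. Put
\[
x=gx_0=x_0+e_{1234}+e_{1456}.
\]
The formula for $Q$ gives $Q(x)=1+1=0$. By Lemma~\ref{g2g2}, the element $g$ conjugates $H_{\langle x\rangle}$ to the stabilizer of $gw$ in $K\langle\tau\rangle$, which is the stabilizer of $e_1+e_4$. This vector is the only singular one in its coset modulo $\langle w\rangle$, so we may replace it by its image in $\overline M_1\perp\overline M_2$. Therefore
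\[
H_{\langle x\rangle}\cong(U_5A_1\times U_5A_1)\langle\tau\rangle .
\]
The orbit of $\langle x\rangle$ has dimension $78-16=62=\dim\Sing(V)$, so it is dense. Lemma~\ref{spinnull} and Proposition~\ref{reduction}(ii) now show that the number of orbits is finite.
\end{proof}

\section{Conclusion of the proof when $H$ is simple}\label{conclusion}

In this section we treat the eight remaining rows of Table~\ref{tab:main}. In each of them the highest weight is a root and $\dim V_0=2$.

\begin{proposition}\label{rootcases}
In these eight cases $H$ has finitely many orbits on $\Sing(V)$, and the generic stabilizer is as in Table~\ref{tab:main}.
\end{proposition}

The non-zero weights of $V$ are roots and have multiplicity $1$; let $\Psi\subseteq\Phi$ be the set of them. The plane $V_0$ is non-degenerate, so it contains exactly two singular $1$-spaces. Let $\langle v\rangle$ be one of these.

\begin{lemma}\label{rootlemma}
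If $\alpha\in\Phi\setminus\Psi$, then $U_\alpha$ and the reflection $s_\alpha$ fix $v$. If $\alpha\in\Psi$, then neither of them stabilizes $\langle v\rangle$.
\end{lemma}

\begin{proof}
If $\alpha\notin\Psi$, then no non-zero multiple of $\alpha$ is a weight, so $U_\alpha$ and $U_{-\alpha}$ fix $V_0$ pointwise.

Let $\alpha\in\Psi$. Take the standard parametrizations $u_{\pm\alpha}(t)$ of $U_{\pm\alpha}$, with derivatives $X_{\pm\alpha}$ at $t=0$. The usual representative $n_\alpha$ of $s_\alpha$ satisfies $u_\alpha(-1)n_\alpha=u_{-\alpha}(-1)u_\alpha(1)$. Let $y$ span $V_{-\alpha}$. Applying this identity to $y$ and to $v$, and comparing components of weight $\alpha$ and $0$ respectively, we get
\[
u_\alpha(t)y=y+tX_\alpha y+t^2n_\alpha y,\qquad n_\alpha v=v-X_{-\alpha}X_\alpha v .
\]
The value of $Q$ on $u_\alpha(t)y$ is independent of $t$. The coefficient of $t^2$ gives $Q(X_\alpha y)=-(y,n_\alpha y)\neq 0$. Thus $X_\alpha V_{-\alpha}$ is a non-singular $1$-space of $V_0$, and by symmetry so is $X_{-\alpha}V_\alpha$.

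Since $v^\perp\cap V_0=\langle v\rangle$, we have $(X_\alpha v,y)=-(v,X_\alpha y)\neq 0$. Hence $X_\alpha v\neq 0$, and $U_\alpha$ moves $\langle v\rangle$. It also follows that $X_{-\alpha}X_\alpha v$ is non-singular, so $n_\alpha v\notin\langle v\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rootcases}]
The group $S=H_{\langle v\rangle}$ contains $T$. Therefore $S^\circ$ is generated by $T$ and the root subgroups it contains \cite[13.20]{Borel}, and $S=S^\circ N_S(T)$. By Lemma~\ref{rootlemma} the roots of $S^\circ$ are those outside $\Psi$. The orbit of $\langle v\rangle$ thus has dimension $|\Psi|=\dim V-2$, and is dense.

The action of $W$ on the two singular $1$-spaces of $V_0$ defines a sign character of $W$, with kernel $N_S(T)/T$. By Lemma~\ref{rootlemma} its value on $s_\alpha$ is $-1$ exactly when $\alpha\in\Psi$. For $A_2,A_3,B_2,D_4,G_2$ we have $\Psi=\Phi$, so $S$ is $T$ extended by the rotation subgroup of $W$. For $C_3,C_4,F_4$ the set $\Psi$ consists of the short roots, so $S^\circ$ is $A_1^3$, $A_1^4$, $D_4$ respectively. Here $W/W(S^\circ)$ is $Sym_3$, $Sym_4$, $Sym_3$, with short reflections mapping to transpositions, and $S/S^\circ$ is the alternating subgroup. These are the entries of Table~\ref{tab:main}.

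By Proposition~\ref{reduction}(ii), it remains to see that $\Null(V)$ has finitely many orbits. This follows from Proposition~\ref{graded}(ii). If the highest weight is the highest root, or if $p=2$, then $V$ is a composition factor of the Lie algebra of the simply connected cover of $H$, and we take $\theta=1$. Otherwise $p\neq 2,3$ and $H$ is $C_3$ or $F_4$. Then $V$ is the $(-1)$-eigenspace of the graph involution of $A_5$ or $E_6$ whose fixed group is $C_3$ or $F_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
If there are finitely many orbits on the irreducible variety $\Sing(V)$, then one is dense. If there is a dense orbit, then Proposition~\ref{list} shows that $V$ is a finite orbit module or is in Table~\ref{tab:main}. In the first case there are finitely many orbits by definition. In the second, Propositions~\ref{quartics}, \ref{spin} and~\ref{rootcases} give finiteness and the generic stabilizer.
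\end{proof}

\section{The semisimple case}\label{tensor}

In this section we prove Theorem~\ref{main2}. By \cite[Theorem 1, Proposition 2.2]{LS98}, we have either $H=Sp(V_1)\otimes Sp(V_2)$, or $p\neq 2$ and $H=SO(V_1)\otimes SO(V_2)$ with $\dim V_i\geq 3$. Assume that $\dim V_1\leq\dim V_2$, and identify $V$ with $\mathrm{Hom}(V_1,V_2)$.

\begin{lemma}\label{tensorlist}
If $H$ has a dense orbit on $\Sing(V)$, then $V_1$ is symplectic of dimension $2$ or $4$.
\end{lemma}

\begin{proof}
Write $V_1$ as an orthogonal sum of $m$ non-degenerate subspaces, of dimension $1$ in the orthogonal case and $2$ in the symplectic case. Embed $V_1$ isometrically in $V_2$, and consider the maps $\phi$ which act on the $i$th summand as a scalar $a_i$. The characteristic polynomial of $\phi^*\phi$ is $H$-invariant, and its roots are the $a_i^2$. So these maps form an $m$-dimensional space meeting $\Null(V)$ only in $0$. By Proposition~\ref{reduction}(i), $m\leq 2$.
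\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $\dim V_1=2$, then $V$ is a finite orbit module by \cite[Theorem 1]{GLMS}. By Lemma~\ref{tensorlist} we are left with $H=Sp_4\otimes Sp_{2n}$, where $n\geq 2$.

For $\phi\in V$, let $b_\phi$ be the alternating form on $V_1$ obtained by pulling back the form on $V_2$. By Witt's lemma, the $Sp_{2n}$-orbit of $\langle\phi\rangle$ is determined by the pair $(\ker\phi,\langle b_\phi\rangle)$, and $\ker\phi$ lies in the radical of $b_\phi$. For an alternating form $b$ on $V_1$ put $\ell(b)=b(e_1,f_1)+b(e_2,f_2)$, where $e_1,f_1,e_2,f_2$ is a symplectic basis. Then $\phi\mapsto\ell(b_\phi)$ is a non-zero invariant quadratic form, so we may take it to be $Q$. Hence $\phi$ is singular if and only if $b_\phi\in E=\ker\ell$. The Pfaffian makes $E$ a $5$-dimensional quadratic space, on which $Sp_4$ induces $SO_5$.

It suffices to show that $Sp_4$ has finitely many orbits on the pairs that occur. There are three cases.
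\begin{itemize}
\item If $b_\phi=0$, the pair is just a subspace of $V_1$.
\item If $b_\phi$ has rank $2$, its radical determines $\langle b_\phi\rangle$, and is totally isotropic in $V_1$ because $\ell(b_\phi)=0$. So the pair amounts to an isotropic flag.
\item If $b_\phi$ has rank $4$, then $\ker\phi=0$ and $\langle b_\phi\rangle$ is a non-singular $1$-space of $E$. These form one orbit, except that when $p=2$ the radical of $E$ is an orbit by itself.
\end{itemize}
In each case Witt's lemma gives finitely many orbits.

The dense orbit consists of the $\langle\phi\rangle$ for which $b_\phi$ is non-singular and not in the radical of $E$. The stabilizer of $\langle b_\phi\rangle$ in $Sp_4$ is then $(A_1A_1).2$ if $p\neq 2$. If $p=2$ it is the stabilizer $U_3A_1$ of a non-zero vector of the symplectic space $E/\mathrm{Rad}(E)$. If $(g,h)\in Sp_4\times Sp_{2n}$ stabilizes $\langle\phi\rangle$, then $g$ stabilizes $\langle b_\phi\rangle$. Conversely, each such $g$ determines $h$ up to sign on the non-degenerate $4$-space $\phi(V_1)$, while $h$ is an arbitrary element of $Sp_{2n-4}$ on the orthogonal complement. Modulo scalars this gives the stated generic stabilizers.
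\end{proof}

\end{document}
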